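# The black disk cross section in many dimensions – Theory vs. numerics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the largest impact parameter $b_\mathrm{c}$ at which two colliding massless particles lie in a common trapped region, using the exactly known part of their spacetime. For every number $k\geq2$ of extra dimensions we prove explicit upper and lower bounds on $b_\mathrm{c}$. We then solve the threshold problem at large $k$. The result is $b_\mathrm{c}=2r_\mathrm{h}(\kappa_k\sqrt{\hat s})$, where $\kappa_k$ converges to a constant between $0.378$ and $0.415$ fixed by a quadrature and an ordinary differential equation. The associated cross section thus tends to four times the black disk value. The limiting law has no fitted parameter and agrees with the published numerical cross sections for $2\le k\le7$.

## 1. Introduction

A particle collision concentrates energy in a small region, and with enough energy a black hole should result. Large extra dimensions [2] could bring this regime down to the terascale. Predictions for accelerators [3], reviewed by Wondrak, Nicolini and Bleicher [1], start from the black disk ansatz for the parton cross section,
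$$\hat\sigma=\pi r_\mathrm{h}^2(\sqrt{\hat s}),\qquad r_\mathrm{h}^{k+1}(M)=\frac{16\pi G_DM}{(k+2)S_{k+2}},\tag{1.1}$$
where $D=4+k$ and $S_n$ is the area of the unit $n$-sphere. We may ask which prefactor general relativity actually supplies.

The usual approach is to look for trapped surfaces in the collision of two Aichelburg–Sexl shock waves [4]. Penrose [5] treated head-on collisions. Eardley and Giddings [6] formulated the problem at nonzero impact parameter and solved it for $k=0$. Kohlprath and Veneziano [7] found solutions in any dimension for overlapping extended beams. For point particles with $1\le k\le7$ the problem was solved numerically by Yoshino and Nambu [8] and, on a later slice, by Yoshino and Rychkov [9]. The prefactors of [9], between $1.54$ and $3.20$, remain the benchmark (see, *e.g.*, [10]).

For point particles with $k>0$ the analytic work known to us consists of estimates [11, 12]. In particular, Ida, Oda and Park [11] proposed the prefactor $4[1+(k+2)^2/4]^{-2/(k+1)}$, which tends to $4$. The same limit is suggested by the general picture of gravity at large $D$ [13].

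In this paper we prove that limit and determine the exact leading correction, which differs from that of [11]. After describing the geometry, we state the results and compare them with the numerical data. The proofs are in the appendices.

## 2. Colliding Shock Waves in Higher Dimensions

As in [1], all lengths are far below the compactification radius. Let $d=k+2\geq4$ be the number of transverse dimensions, and measure lengths in units of half the impact parameter $b$. The shocks $u=0$ and $v=0$ meet in the *collision plane*, with coordinates $x=(z,x_\perp)\in\mathbb R^d$ and $\rho=|x_\perp|$. The particles cross it at $x_{1,2}=(\mp1,0)$, and $r_i=|x-x_i|$. The shock profiles are $\Lambda\Phi(r_i)$, where [6, 9]
$$\Phi=\frac{2r^{2-d}}{d-2},\qquad \Lambda=\Big(\frac{2r_0}{b}\Big)^{d-1},\qquad r_0^{d-1}=\gamma_k\,r_\mathrm{h}^{d-1}(\sqrt{\hat s}),\qquad \gamma_k=\frac{d\,S_d}{4S_{d-1}}.\tag{2.1}$$
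The factor $\gamma_k$ increases with $k$ and is asymptotic to $\sqrt{2\pi d}/4$.

Consider the region $u\geq0\geq v$ behind the first shock; the other one is its mirror image. A boost removes $\Lambda$ from its metric. With $r=r_1$ and $\hat x=(x-x_1)/r$, put
$$e=\tfrac12\nabla\Phi=-r^{1-d}\hat x,\qquad Q=\nabla e=r^{-d}(d\,\hat x\hat x^T-1).$$
The region is flat, $ds^2=-dU\,dV+dX^2$, with
$$U=u,\qquad V=v+\Phi+u|e|^2,\qquad X=x+ue,\qquad 0\le u\le r^d.\tag{2.2}$$
Its future boundary $\Sigma=\{v=0\}$ borders the interaction region, whose metric is unknown. The points of $\Sigma$ are denoted by $B(u,x)$.

Let $\Omega$ be a bounded smooth open domain in the collision plane, with outward normal $n$ and no particle on its boundary. A *cap* over $\Omega$ is a compact spacelike $d$-surface $\mathcal S$ in the closure of the region (2.2), with rim $\partial\Omega$, such that:

- On each future light ray normal to $\mathcal S$, the expansion becomes nonpositive no later than the ray leaves the region. This is reconvergence in the sense of Hawking and Penrose [14].
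- At the rim, $\mathcal S$ has a null normal $K=\partial_u+a\,n+a^2\partial_v$ with *slope* $a>0$.

We call $\Omega$ *trapped* if it has a cap behind each shock and the two slopes satisfy
$$\Lambda^2a_1a_2\geq1\quad\text{on }\partial\Omega.\tag{2.3}$$
Equality is the matching condition of [6]. Strict inequality means that the outer normals converge across the rim. We assume no symmetry or topology, and the surfaces of [5, 6, 8, 9] are included.¹

The *trapped region* is the union of all trapped domains. We define $b_\mathrm{c}$ as the supremum of the impact parameters for which both particles lie in one connected component of it. Caps do not depend on $\Lambda$, so this property holds for all $b<b_\mathrm{c}$.

As in [6, 9], passing from trapped surfaces to black holes requires cosmic censorship. Under that assumption our lower bounds on $\pi b_\mathrm{c}^2$ are lower bounds on the production cross section. The geometric statements do not need it.

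¹ The caps of [9] have a conical tip on the axis. Their outer null hypersurface is smooth there and the tip points to the future along it, so only the outer normal can occur in the touching arguments below.

## 3. The Threshold for a Common Black Hole

We parametrize the threshold by a number $\kappa_k$:
$$b_\mathrm{c}=2r_\mathrm{h}(\kappa_k\sqrt{\hat s}),\qquad F_k\equiv\frac{\pi b_\mathrm{c}^2}{\pi r_\mathrm{h}^2(\sqrt{\hat s})}=4\,\kappa_k^{2/(k+1)}.\tag{3.1}$$
Equivalently, $\kappa_k=\gamma_k/\Lambda$ at $b=b_\mathrm{c}$.

**Result 1.** *For every $k\geq2$, the trapped region lies inside a Cassini oval, given in ordinary length units by*
$$(r_1r_2)^{k/2}\le r_0^{k+1}/b.\tag{3.2}$$
*Moreover,*
$$\gamma_k\max_{R>1}\frac{R^2-1}{R\,(R^2+1)^{d/2}}\le\kappa_k\le\frac{\gamma_k}{2}.\tag{3.3}$$
*In particular $F_k>1$ for all $k\geq3$.*

The sharp result involves two constants. The first is
$$m_0=\frac12\int_0^\infty\sqrt{1+t}\;\mathrm e^{-t/2}\,dt=1+\sqrt{\frac{\pi\mathrm e}{2}}\,\operatorname{erfc}\frac1{\sqrt2}\approx1.6557.\tag{3.4}$$
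The second, $\mu_\mathrm{c}$, is the supremum of those $\mu>0$ for which the solution of
$$Z'(\xi)=\tan\alpha,\qquad \sin\alpha=\mu\,\xi\,\mathrm e^{(Z^2-\xi^2)/2},\qquad Z(0)=0\tag{3.5}$$
exists for all $\xi\geq0$ with $0\le\alpha<\pi/2$. We show that $\sqrt{5/6}\le\mu_\mathrm{c}\le1$.

**Result 2.** *The numbers $\kappa_k$ converge, and*
$$\kappa_\infty\equiv\lim_{k\to\infty}\kappa_k=\frac{\sqrt{2\pi}}{4m_0\mu_\mathrm{c}}\in[0.378,\,0.415].\tag{3.6}$$
*Hence $F_k=4+8k^{-1}\ln\kappa_\infty+o(1/k)$.*

The picture behind the proof is as follows. At large $d$ the threshold is decided in a narrow neck midway between the particles, described by
$$\zeta=\sqrt d\,z,\qquad \xi=\sqrt d\,\rho.$$
For a rim of the form $\xi^2=Y(\zeta)$, put $\Gamma^2=Y+Y'^2/4$. A thin boundary layer sets the best attainable slope, $a_i\simeq r_i^{-d}\Gamma/(m_0\sqrt d)$. Writing
$$\Lambda=m_0\,\mu\sqrt d,\tag{3.7}$$
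the marginal case of (2.3) becomes
$$\mu^2\Gamma^2=\mathrm e^{Y-\zeta^2}.\tag{3.8}$$
This is (3.5) for the inverse function $\zeta=Z(\xi)$, since $\Gamma=\xi/\sin\alpha$.

Appendix C proves that the particles are connected for $\mu>\mu_\mathrm{c}$ and large $d$. Appendix D proves that for $\mu<\mu_\mathrm{c}$ and large $d$ no trapped domain meets the midplane $z=0$. Together with $\kappa_k=\gamma_k/\Lambda$ this gives (3.6).

## 4. Comparison with Numerical Evidence

The table lists the bounds (3.3), evaluated at $R^2=1+4/d$, and the numerical results of [9]. The row "limiting law" is (3.1) with $\kappa_k$ replaced by the interval (3.6). The last row converts the impact parameters in Table II of [9] by means of (3.1).

| $k$ | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|
| $F_k$, proved lower bound | 0.88 | 1.03 | 1.14 | 1.22 | 1.29 | 1.34 |
| $F_k$, proved upper bound | 3.06 | 3.44 | 3.66 | 3.81 | 3.90 | 3.97 |
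| $F_k$, limiting law | 2.09–2.23 | 2.46–2.58 | 2.71–2.81 | 2.89–2.98 | 3.03–3.11 | 3.14–3.21 |
| Prefactor found in [9] | 2.15 | 2.52 | 2.77 | 2.95 | 3.09 | 3.20 |
| $\kappa$ implied by [9] | 0.395 | 0.397 | 0.399 | 0.402 | 0.406 | 0.411 |

All six numerical values fall inside the limiting interval. This agreement is an observation, because we prove no rate of convergence in (3.6).

Result 2 also rules out two earlier formulae as large-$k$ laws for $b_\mathrm{c}$. The fit of [8], made on an earlier slice, would give $F_k\to9/4$. The estimate of [11] corresponds to $\kappa_k\simeq4/k^2$, whereas $\kappa_k$ has a positive limit.

## 5. Conclusions and Outlook

With many extra dimensions, the cross section for forming a common trapped region is $4\pi r_\mathrm{h}^2$, with the horizon radius evaluated at about 40% of the collision energy. Under cosmic censorship, the production cross section therefore exceeds every fixed multiple below $4$ of the black disk value once $k$ is large enough.

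For $k\le7$ our proved lower bounds remain weaker than the numerical ones of [9]. What is new in that range is the analytic existence proof and the upper bound. The upper bounds concern common trapped regions in the known part of the spacetime. They exclude neither separate trapped regions nor horizons formed in the interaction region. Finally, $\kappa_k\sqrt{\hat s}$ parametrizes a length and is not the mass of the black hole. That mass, and the corrections to (3.6), are the natural next questions.

## A. Caps, supporting planes, and the bounds at finite $k$

For a null normal $K$, let $\chi=-K\cdot\mathrm{II}$ be the null second fundamental form. In flat space the expansion at affine distance $t$ is $\operatorname{tr}\chi(1+t\chi)^{-1}$, which does not increase before a focal point.

**Graph caps.** Let $\Psi>0$ in $\Omega$ and $\Psi=0$ on the rim, and consider the surface $U=0$, $V=\Phi-\Psi$. Its slope is $a=|\nabla\Psi|/2$, and its inner normal $\partial_V$ has zero expansion. The outer rays have $dX/dU=e+q$ with $q=-\nabla\Psi/2$, and expansion
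$$\theta(U)=\operatorname{tr}A(1+UA)^{-1},\qquad A=Q-\tfrac12\operatorname{Hess}\Psi.\tag{A.1}$$
Along such a ray define $q(u)=dX/dU-e(x(u))$. Differentiating (2.2) gives
$$\dot x=(1+uQ)^{-1}q,\qquad \dot q=-Q\dot x,\qquad \dot v=|q|^2,\qquad v(0)=-\Psi.\tag{A.2}$$
The surface is a cap if $\theta$ becomes nonpositive while $v\le0$.

All caps that we construct are graphs, and their inequalities can be made strict. Penrose's argument then applies to the union of two caps (cf. [15]). Outer rays reach focal points, and the inner rays of the two caps meet in $\Omega$. A ray leaving the rim with center-of-mass slope $a$ stays on the boundary of the future only if $a\geq\Lambda a_1$ and $1/a\geq\Lambda a_2$, which is impossible.

**The lower bound.** Let $\Omega$ be the ball $|x|<R$ with $R>1$, and take $\Phi-\Psi$ harmonic, as in [6]. Then $\theta(0)=0$, and the Poisson kernel gives $a_i=(R^2-1)/(R\,r_i^d)$. Since $r_1r_2\le R^2+1$ on the rim, (2.3) holds for
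$$\Lambda\geq R(R^2+1)^{d/2}/(R^2-1).$$
This is the left side of (3.3). Subtracting a small multiple of $R^2-|x|^2$ from $\Psi$ makes $\theta(0)$ strictly negative.

With $R^2=2$ we have $F_k>1$ whenever $\gamma_k2^{d-1}>\sqrt2\,3^{d/2}$. This holds at $d=5$, where the two sides are $23.56$ and $22.05$, and their ratio increases with $d$.

**The entry time.** For an arbitrary cap $\mathcal S$, let $H(x)$ be the least $u<r^d$ with $B(u,x)\in J^+(\mathcal S)$, or $+\infty$ if there is none. The set $J^+(\mathcal S)$ is closed, so $H$ is lower semicontinuous.

Let $w$ be the inward conormal of $\mathcal S$ at a rim point $x_0$. Then $w^u\geq0\geq w^v$, and they do not both vanish because $w\cdot K=0$. Move slightly along $w$, then follow the outer normal to $\Sigma$. To first order the displacement has $u>0$ and is orthogonal to $K$ and to the rim, so its transverse part is $(au/2)\,n$. Hence there are points with
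$$x=x_0+\epsilon n+o(\epsilon),\qquad H(x)\le2\epsilon/a+o(\epsilon),\qquad\epsilon\downarrow0.\tag{A.3}$$

**Supporting planes.** Let $\ell$ be an affine function with $\ell\le\Phi$ on the rim, and put $p=\nabla\ell/2$. We use a standard touching argument (cf. [16]). For $R>0$, the level sets of
$$V-\frac{|X+Rp|^2}{U+R}+R|p|^2$$
are future light cones. At an interior minimum of this function on $\mathcal S$, the generator of the cone would be a normal with $\chi>0$. That ray would never reconverge, so the minimum lies on the rim.

Letting $R\to\infty$ gives $V\geq\ell(X)-U|p|^2$ on $\mathcal S$, and hence on $J^+(\mathcal S)$. By (2.2),
$$H(x)\geq\frac{\ell(x)-\Phi(x)}{|e(x)-p|^2}.\tag{A.4}$$

Suppose now that $\Omega$ touches a surface $\rho^2=y(z)$ from inside at a regular point $x_0$. On that surface $r^2=P(z)\equiv(1+z)^2+y(z)$, so $\Phi$ equals
$$W(z)=P^{-\nu}/\nu,\qquad \nu=k/2.$$
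Assume that the tangent line $\ell(z)$ to $W$ at $z_0$ lies below $\Phi$ on the rim. At $x_0$ we have $p-e=r^{-d}(-y'/2,\,x_\perp)$, which points along $n$. Comparing (A.3) with (A.4) yields
$$a(x_0)\le r^{-d}\sqrt{y+y'^2/4}.\tag{A.5}$$

**The upper bound.** Let $\Pi$ be the maximum of $r_1r_2$ on $\bar\Omega$. It is attained on the rim, because $r_1r_2$ increases with $\rho$. It is not attained at the saddle $x=0$, since every half-space through the origin contains directions with $\rho>|z|$.

Put $c=\sqrt{4z^2+\Pi^2}$. Because $r_1^2-r_2^2=4z$, the oval $r_1r_2=\Pi$ has $P=2z+c$ and $y=c-1-z^2$. For $\nu\geq1$,
$$W''=\frac{4\nu W(\nu c+2z)}{c^3}>0.$$
So every tangent line satisfies $\ell\le W\le\Phi$ on $\bar\Omega$, and (A.5) applies to both caps. Furthermore,
$$y+y'^2/4=\Pi^2(c-1)/c^2\le\Pi^2/4.$$
Now (2.3) gives $\Pi^{k/2}\le\Lambda/2$, which is (3.2). A domain meeting the midplane has $\Pi>1$ and thus needs $\Lambda>2$. This completes the proof of Result 1.

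## B. The neck equation

**Below $\mu_\mathrm{c}$.** Suppose the solution $Z_2$ of (3.5) is global for $\mu_2$, and let $\mu_1<\mu_2$. Comparison gives $Z_1\le Z_2$, so $\sin\alpha_1\le(\mu_1/\mu_2)\sin\alpha_2$. Thus $Z_1$ is global and $Z_1\le(\mu_1/\mu_2)Z_2$. The condition $\sin\alpha_2<1$ forces $Z_2<\xi$ for $\xi\geq1/\mu_2$. Therefore $Z_1'$ and $Z_1''$ have Gaussian decay, and $Z_1$ is *bounded* for every $\mu_1<\mu_\mathrm{c}$.

Given $\mu<\mu_\mathrm{c}$, choose $\mu_1\in(\mu,\mu_\mathrm{c})$ and set
$$Z_*=Z_1+\delta\sqrt{1+\xi^2},\qquad\tan\alpha_*=Z_*'.$$
For small $\delta>0$ we claim that $\xi^{-1}\sin\alpha_*>\mu\,\mathrm e^{(Z_*^2-\xi^2)/2}$ for all $\xi\geq0$. Where $Z_*^2-Z_1^2<2\ln(\mu_1/\mu)$, this follows from $\alpha_*\geq\alpha_1$. Elsewhere $\xi\geq\mathrm{const}/\delta$. There $\sin\alpha_*\geq\delta/2$, while the right side is $O(\mathrm e^{-\xi^2/4})$.

Define $Y_*$ by $Y_*(Z_*(\xi))=\xi^2$. It is smooth on $[\delta,\infty)$ and satisfies
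$$\mu^2\big(Y_*+Y_*'^2/4\big)<\mathrm e^{Y_*(\eta)-\eta^2},\quad Y_*\geq2\eta^2-O(1),\quad Y_*'=O(\eta),\quad Y_*''=O(1).\tag{B.1}$$

**Above $\mu_\mathrm{c}$.** Given $\mu>\mu_\mathrm{c}$, solve (3.5) for some $\mu_1\in(\mu_\mathrm{c},\mu)$. The solution reaches $\alpha=\pi/2$ at a finite point $(\xi_1,\zeta_1)$. The function $Y=\xi^2$ is $C^1$ on $0\le\zeta\le\zeta_1$, with $Y'(0)=2/\mu_1$ and $Y'(\zeta_1)=0$.

Reflect $Y$ about $\zeta_1$. This preserves $Y$ and $\Gamma$ and increases $\zeta^2$. A close $C^1$ approximation then gives a smooth $Y$, positive on $(0,2\zeta_1)$ with simple zeros at the ends, such that
$$\mu^2\Gamma^2>\mathrm e^{Y-\zeta^2}\quad\text{on }[0,2\zeta_1].\tag{B.2}$$

**The value of $\mu_\mathrm{c}$.** We use trial functions $Y=\zeta^2+\ln E$, for which the right side of (3.8) equals $E$. For $E=(1+\zeta)^2$,
$$\Gamma^2=2\zeta^2+2\ln(1+\zeta)+1+\frac{\zeta^2}{(1+\zeta)^2}\geq E,$$
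since $\zeta^2+2\ln(1+\zeta)\geq2\zeta$. The inverse function is then an unbounded subsolution of (3.5) at $\mu=1$. Hence $\mu_\mathrm{c}\le1$.

For $E=1+2\zeta+\frac53\zeta^2$,
$$\Gamma^2=2\zeta^2+\ln E+2-\frac{1+6\zeta}{3E}-\frac{2}{3E^2}.$$
Using $\ln E\le2\zeta$, we find
$$15E^2\big(\tfrac65E-\Gamma^2\big)\geq3-2\zeta+\tfrac{13}3\zeta^2+14\zeta^3+\tfrac{20}3\zeta^4+\tfrac{50}3\zeta^5>0.$$
The inverse function is a global supersolution at $\mu^2=5/6$. Hence $\mu_\mathrm{c}\geq\sqrt{5/6}$.

## C. Existence of a common trapped region for $\mu>\mu_\mathrm{c}$

Both halves of the proof use
$$\mathcal Lf=2f'-\frac{\tau f}{1+\tau}+1,\qquad m(\tau)=\frac12\int_0^\infty\sqrt{1+\frac{t}{1+\tau}}\;\mathrm e^{-t/2}dt.$$
One checks that $\mathcal Lm=0$, $m>1$, $m'<0$ and $m(0)=m_0$. For a unit vector $n$ with components $n_z$, $n_\rho$ we also put
$$J(\tau)=\tau\Big(n_\rho^2+\frac{n_z^2}{1+\tau}\Big).$$
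This function is increasing and concave, with $J'(0)=1$.

**The limit of the ray equations.** Take $Y$ from (B.2) and let $\Omega_t=\{\xi^2<Y(\zeta-t)\}$, with $|t|\le\frac45\sqrt d$. Below, $Y$, $\Gamma$ and the meridional unit vector $n=(-Y'/2,\sqrt Y)/\Gamma$ are evaluated at $\zeta-t$. Consider
$$\Psi=r^{-d}d^{-2}\,G(\phi,\zeta-t),\qquad\phi=d\,(Y-\xi^2).$$
Here $G$ is a fixed smooth function that vanishes at $\phi=0$ and is independent of $\phi$ for large $\phi$. Primes on $G$ denote $\partial_\phi$, and $\beta=2\Gamma^2G''$. All errors below are uniform in $t$ and in the position.

On $\Omega_t$ we have $\hat x=\hat z+O(d^{-1/2})$. Where $\phi$ is bounded, $\nabla\phi=-2d^{3/2}(\Gamma n+o(1))$. Hence
$$q=r^{-d}d^{-1/2}(\Gamma G'n+o(1)).$$
The matrix $A$ has $d-2$ rotational eigenvalues
$$-r^{-d}-\partial\Psi/\partial(\rho^2)=r^{-d}(G'-1+o(1)),$$
and its meridional $2\times2$ block is $d\,r^{-d}(\hat z\hat z^T-\beta nn^T+o(1))$.

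Set $U=\tau r^d/d$ with $\tau$ bounded. The meridional block of $1+UA$ has determinant $(1+\tau)(1-\beta J)+o(1)$. As long as $1-\beta J$ stays positive, (A.1) gives
$$\frac{r^d\theta}{d}\longrightarrow\Theta(\tau)=G'-1+\frac1{1+\tau}-\frac{\beta J'}{1-\beta J}.\tag{C.1}$$

During this time $x$ moves by $O(d^{-3/2})$, so $r^dQ/d=\hat z\hat z^T+o(1)$ along the ray. By (A.2), the vector $q$ is multiplied by $(1+\tau\hat z\hat z^T)^{-1}+o(1)$. Therefore
$$d^2r^dv=-G+\Gamma^2G'^2J(\tau)+\tau\,o(1).\tag{C.2}$$

**The profile.** Fix $\varepsilon>0$ and put $f=(1+\varepsilon)m$, so that $\mathcal Lf=-\varepsilon$. Define $G_0(\phi)$ through a parameter $T\geq0$:
$$G_0=\frac{\Gamma^2J(T)}{f(T)^2},\qquad\frac{d\phi}{dT}=\frac{\Gamma^2(J'f-2Jf')}{f^2}>0,\qquad\phi(0)=0.$$
Differentiation gives
$$G_0'=\frac1f,\qquad\beta_0=\frac{-2f'}{J'f-2Jf'}>0,\qquad1-\beta_0J(T)=\frac{J'f}{J'f-2Jf'}>0.$$
Inserting these in (C.1), we obtain $\Theta(T)=\mathcal Lf/f<0$.

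Choose $T_1>2(1+\varepsilon)/\varepsilon$. Let $\omega(T)$ be smooth and nonincreasing, equal to $1$ for $T\le T_1+1$ and to $0$ for $T\geq T_1+2$. Define $G$ by $G(0)=0$ and $G'=\omega G_0'$, continued as a constant in $\phi$. There are two cases.

- If $T\le T_1+1$, stop the ray at $\tau=(1-\varepsilon')T$ with a small fixed $\varepsilon'>0$. By compactness $\Theta$ is uniformly negative there. By (C.2), $d^2r^dv\le-\mathrm{const}\cdot T$ for large $d$.
- Further inside, stop at $\tau=T_1$. We have $G\geq\omega G_0$ and $\beta\le\beta_0$ wherever $G'\neq0$. Hence $\Gamma^2G'^2\le G/J(T_1+1)$ throughout, so (C.2) is uniformly negative. Also $1-\beta J>0$ up to $T_1$. The last term of (C.1) is at most $J'/J\le1/\tau$, which gives $\Theta(T_1)\le-\varepsilon/(1+\varepsilon)+2/T_1<0$.

For large $d$ we thus obtain caps behind both shocks, with
$$a_i=\frac{r_i^{-d}\,\Gamma}{(1+\varepsilon)m_0\sqrt d}.$$

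**The junction.** From $(r_1r_2)^2=(1-z^2)^2+2\rho^2(1+z^2)+\rho^4$ we find, on $\partial\Omega_t$,
$$-d\ln(r_1r_2)\geq\big(1-O(1/d)\big)\zeta^2-\xi^2-O(1/d).$$
For $t\geq-t_1$ with $t_1>0$ we have $\zeta^2\geq(\zeta-t)^2-4\zeta_1t_1$. Choose $\varepsilon$ and $t_1$ small. Then (B.2) and (3.7) give $\Lambda^2a_1a_2>1$ for large $d$ and all $t\in[-t_1,\frac45\sqrt d]$. These trapped domains cover the axis from $z=0$ to $z=4/5$.

**Reaching the particles.** Take the ball $|x-x_2|<1/4$. Behind shock 2 use the flat disk of [5, 6], for which $a_2=4^{d-1}$. Behind shock 1 use
$$\Psi=3^{-d}(g+8d\,g^2),\qquad g=\tfrac1{16}-|x-x_2|^2.$$
Then $a_1=3^{-d}/4$ and $3^d\Delta\Psi=2d-32d(d+2)g$. So $\theta(0)<0$ where $g<1/(16(d+2))$.

Follow the other rays to $U=r^d/d$. Since $r\le9/4$, both $U\operatorname{Hess}\Psi$ and $U|q|^2/\Psi$ are at most $(3/4)^d$ times a power of $d$. By (A.1) and (A.2), these rays still have $v<0$, and $r^d\theta/d\to-1/2$. Finally $\Lambda^2a_1a_2\to\infty$, so the ball is trapped for large $d$.

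This ball overlaps the domains $\Omega_t$. Together with their mirror images, they connect the two particles.

## D. Absence of a common trapped region for $\mu<\mu_\mathrm{c}$

**Test surfaces.** Consider a surface $B(h(x),x)$ in $\Sigma$ with $0<h<r^d$. Put $M=1+hQ$ and $w=\frac12M^{-1}\nabla h$. In the coordinates $(U,V,X)$, let $l=(1,|e|^2,e)$ and $E_a=2e_a\partial_V+\partial_{X^a}$.

The tangent vectors are $h_il+M_{ia}E_a$. The null normals are $l$ and $K=\partial_V+w_aE_a+|w|^2l$. Using $\partial_il=Q_{ia}E_a$ and $\partial_iE_a=2Q_{ia}\partial_V$, the expansion along $K$ is
$$\theta[h]=\tfrac12\operatorname{tr}(M^{-2}\operatorname{Hess}h)-4\,w\cdot M^{-1}Qw+|w|^2\operatorname{tr}(M^{-1}Q)-h\operatorname{tr}(M^{-2}\partial_wQ).\tag{D.1}$$
For axisymmetric $h$, the equation $\theta[h]=0$ is Eq. (15) of [9].

**Comparison principle.** *If $h\le H$ near a point $x\notin\bar\Omega$ and $h(x)=H(x)$, then $\theta[h](x)\le0$.*

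To see this, note that the test surface locally avoids $I^+(\mathcal S)$, while its point $B$ over $x$ lies in $J^+(s)$ for some $s\in\mathcal S$. The point $s$ is not on the rim, because before the caustic the future of a rim point meets $\Sigma$ only along its own generator.

If $s\neq B$, the squared interval between the two surfaces has a local minimum zero at $(s,B)$. So $B-s$ is a common null normal. It is not parallel to $l$, since that would lower $H(x)$. Thus $B-s=tK$ with $t>0$. Identifying both tangent spaces with $K^\perp/K$, the second variation reads
$$|\mathsf a-\mathsf b|^2+t\chi_{\mathcal S}(\mathsf a,\mathsf a)-t\chi_h(\mathsf b,\mathsf b)\geq0\quad\text{for all }\mathsf a,\mathsf b.$$
This forces $1+t\chi_{\mathcal S}>0$. The choice $\mathsf a=(1+t\chi_{\mathcal S})^{-1}\mathsf b$ then gives $\chi_{\mathcal S}(1+t\chi_{\mathcal S})^{-1}\geq\chi_h$.

If $s=B$, the cap touches the null hypersurface generated by $K$ from its future side, and $\chi_{\mathcal S}\geq\chi_h$ directly. In both cases $\theta[h]$ is at most the expansion of a normal ray of $\mathcal S$ as it leaves the region. That expansion is nonpositive, which proves the principle.

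**Locating a touching point.** Fix $\mu<\mu_\mathrm{c}$ in (3.7). Suppose that for arbitrarily large $d$ some trapped domain $\Omega$ meets the midplane. By Appendix A,
$$\Pi^2\le1+O(d^{-1}\ln d),\qquad\text{so}\qquad\xi^2\le\zeta^2+O(\ln d)\ \text{ on }\bar\Omega.\tag{D.2}$$

Let $t^2$ be the maximum of $Z_*(\xi)^2-\zeta^2$ over the part of $\bar\Omega$ in the slab $|\zeta|\le\ln d$. Since $\Omega$ meets the midplane, $t>\delta$. Within the slab,
$$\xi^2\le Y_t(\zeta)\equiv Y_*\big(\sqrt{\zeta^2+t^2}\big)\quad\text{on }\bar\Omega,$$
with equality at some point $x_0$.

Put $\eta_0^2=\zeta_0^2+t^2$. By (B.1) and (D.2), $\eta_0^2=O(\ln d)$. Thus $x_0$ lies well inside the slab, and it is a rim point because $Z_*$ increases.

We next check that the tangent lines used in (A.5), taken at any $z_1$ with $\sqrt d\,|z_1|\le\frac12\ln d$, lie below $\Phi$ on all of $\bar\Omega$. Here $P=(1+z)^2+Y_t/d$.

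- In the slab, $P=1+o(1)$, $P'=2+o(1)$ and $P''=O(1)$. So $(\nu+1)P'^2>PP''$, the function $W$ is convex, and $\ell\le W\le\Phi$.
- For $\zeta>\ln d$, the line $\ell=W(z_1)[1-(d+o(d))(z-z_1)]$ is negative.
- For $\zeta<-\ln d$, we have $r^2\le2z+\sqrt{4z^2+\Pi^2}\le1-(2+o(1))\ln d/\sqrt d$. Hence $\Phi/W(z_1)\geq\exp[(\frac12+o(1))\sqrt d\ln d]$, whereas $\ell/W(z_1)=O(d)$.

The same holds for shock 2. Let $\Gamma_0^2=Y_t+Y_t'^2/4$ at $\zeta_0$. Then (A.5) and (2.3) give
$$m_0^2\mu^2\,\Gamma_0^2\,\mathrm e^{\zeta_0^2-\xi_0^2}\geq1-o(1).$$
Since $\Gamma_0=O(\eta_0)$ and $\zeta_0^2-\xi_0^2\le-\eta_0^2+O(1)$, it follows that $\eta_0$ is bounded and $\Gamma_0$ is bounded away from zero.

We pass to a subsequence on which $\zeta_0$, $\xi_0$, $t$, $\Gamma_0$ and $n_z(x_0)$ converge. Because $|Y_t'(\zeta_0)|\le Y_*'(\eta_0)$, (B.1) gives
$$\lim\mu^2\Gamma_0^2\,\mathrm e^{\zeta_0^2-\xi_0^2}<1.\tag{D.3}$$
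It remains to improve (A.5) by the factor $m_0$.

**The boundary layer.** For small $\varepsilon>0$ let
$$f=(1-\varepsilon)m-\varepsilon\,\mathrm e^{\tau/2}(1+\tau)^{-1/2}.$$
Then $\mathcal Lf=\varepsilon$, and $f$ has a first zero $\tau_*>0$. Define $T(\phi)$ by
$$\Gamma_0^2J'(T)\,T'=f(T),\qquad T(0)=0,$$
where $J$ is built from $n(x_0)$. This function is increasing and stays below $\tau_*$.

With $L=2\Gamma_0^2\tau_*$, introduce
$$\phi=d\,[\xi^2-Y_t(\zeta)-(\zeta-\zeta_0)^2],\qquad\mathcal W=\{0\le\phi\le L,\ d(\zeta-\zeta_0)^2\le L\}.$$
At a point of $\mathcal W$, apply (A.4) with the tangent line taken at the same $z$. Up to factors $1+o(1)$, the numerator is $r^{-d}(\xi^2-Y_t)/d$ and the denominator is $r^{-2d}\Gamma_0^2/d$. The rescaled entry time $\hat H=d\,r^{-d}H$ therefore satisfies
$$\hat H\geq(1+o(1))\,\frac{\phi+d(\zeta-\zeta_0)^2}{\Gamma_0^2}.\tag{D.4}$$
In particular $\hat H>\tau_*$ on the faces $\phi=L$ and $d(\zeta-\zeta_0)^2=L$.

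Now take $h=r^dT(\phi-\phi_0)/d$ with $0\le\phi_0<\phi$. On $\mathcal W$ we have $\nabla\phi=2d^{3/2}(\Gamma_0n+o(1))$. The Hessian of $\phi$ has $d-1$ eigenvalues $2d^2$ and one of order $d^2$. Also $M=1+T\hat z\hat z^T+o(1)$ and $w=\sqrt d\,r^d(\Gamma_0T'M^{-1}n+o(1))$.

After division by $d^2r^d$, the first three terms of (D.1) become, up to $o(1)$,
$$2\Gamma_0^2J'T''+T',\qquad2\Gamma_0^2J''T'^2,\qquad-\Gamma_0^2J'T'^2\,\frac{T}{1+T}.$$
The fourth is $O(d^{-1/2})$, since $\operatorname{tr}(M^{-2}\partial_wQ)=O(d^2r^{-d}|w|)$. Summing, we obtain uniformly
$$\frac{\theta[h]}{d^2r^d}=T'\,\mathcal Lf(T)+o(1)=\varepsilon T'+o(1)>0.\tag{D.5}$$

We claim that $\hat H\geq T(\phi)$ on $\mathcal W$. Otherwise the upper semicontinuous function $\phi-T^{-1}(\hat H)$ has a positive maximum $\phi_0$ on the compact set $\mathcal W\cap\{\hat H\le T(L)\}$. By (D.4) the maximum is at an interior point of $\mathcal W$ with $\hat H>0$. There $r^dT(\phi-\phi_0)/d$ touches $H$ from below, and (D.5) contradicts the comparison principle.

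Applying the claim to the points (A.3), for each cap, gives
$$a_i(x_0)\le(1+o(1))\,\frac{r_i^{-d}\,\Gamma_0}{f(0)\sqrt d}.$$
Condition (2.3) then requires
$$1\le\frac{m_0^2}{f(0)^2}\,\lim\mu^2\Gamma_0^2\,\mathrm e^{\zeta_0^2-\xi_0^2}.$$
Since $f(0)\to m_0$ as $\varepsilon\to0$, this contradicts (D.3). For large $d$ no trapped domain meets the midplane, and the proof of Result 2 is complete.

## References

1. M. F. Wondrak, P. Nicolini and M. Bleicher, *Planck scale black holes – Theory vs. observations*, arXiv:1612.08415.
2. N. Arkani-Hamed, S. Dimopoulos and G. Dvali, hep-ph/9803315; I. Antoniadis, N. Arkani-Hamed, S. Dimopoulos and G. Dvali, hep-ph/9804398.
3. S. Dimopoulos and G. Landsberg, hep-ph/0106295; S. B. Giddings and S. Thomas, hep-ph/0106219.
4. P. C. Aichelburg and R. U. Sexl, Gen. Rel. Grav. **2** (1971) 303.
5. R. Penrose, unpublished (1974); described in [6].
6. D. M. Eardley and S. B. Giddings, *Classical black hole production in high-energy collisions*, gr-qc/0201034.
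7. E. Kohlprath and G. Veneziano, *Black holes from high-energy beam–beam collisions*, gr-qc/0203093.
8. H. Yoshino and Y. Nambu, *Black hole formation in the grazing collision of high-energy particles*, gr-qc/0209003.
9. H. Yoshino and V. S. Rychkov, *Improved analysis of black hole formation in high-energy particle collisions*, hep-th/0503171.
10. D. Das and A. Sinha, *Bootstrapping "black holes" at low impact parameter*, arXiv:2607.05503.
11. D. Ida, K. Oda and S. C. Park, *Rotating black holes at future colliders: Greybody factors for brane fields*, hep-th/0212108.
12. K. Kang and H. Nastase, hep-th/0409099; N. Kaloper and J. Terning, arXiv:0705.0408.
13. R. Emparan, R. Suzuki and K. Tanabe, *The large D limit of General Relativity*, arXiv:1302.6382.
14. S. W. Hawking and R. Penrose, Proc. Roy. Soc. Lond. A **314** (1970) 529.
15. J. Li, *Outer trapped surface formation from gravitational waves collision*, arXiv:2610.26320.
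16. M. Mars and J. M. M. Senovilla, *Trapped surfaces and symmetries*, gr-qc/0309055; G. Dotti, *Convex foliations and trapped submanifolds*, arXiv:2606.10910.
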